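\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{{\bf E}}
\newcommand{\prob}{{\bf P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\calK}{{\cal K}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} #2\par}

\begin{document}

\title{Sequential Correlated Equilibria in Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every multiplayer stochastic game with finitely many states and actions has, for every $\ep>0$, a correlated uniform $\ep$-equilibrium that is sequentially rational: no player can gain more than $\ep$ at any information set, on or off the equilibrium path.
The known constructions of correlated equilibria in these games use min-max threats, which need not be credible.
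We replace the min-max values by levels that can be enforced with credible actions, and we construct the equilibrium path using a variant of Solan's modified game.
We then prove the analogous result for all bounded Borel payoffs, a class in which subgame-perfect $\ep$-equilibria may fail to exist.
\end{abstract}

\section{Introduction}

In a stochastic game the actions of the players determine both their current payoffs and the law of the next state.
The model is due to Shapley (1953).
When payoffs are discounted, a stationary equilibrium exists (Fink, 1964; Takahashi, 1964), and it remains an equilibrium after every history.

When payoffs are not discounted, equilibria are usually sustained by threats.
Mertens and Neyman (1981) proved that zero-sum games have a uniform value.
Their strategies serve as punishments in the constructions of uniform $\ep$-equilibria by Vrieze and Thuijsman (1989), Solan (1999), and Vieille (2000a,b).
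For any number of players, Solan and Vieille (2002) proved that a uniform $\ep$-equilibrium exists if an autonomous device sends the players private signals at every stage.
Mashiah-Yaakovi (2015) and Flesch and Solan (2022) obtained the corresponding result for bounded Borel payoffs.
In these constructions a deviator is held down to his min-max value, and nothing ensures that the others are willing to punish him.
Recent work addresses other aspects of the problem.
Neyman (2026) studies the robustness of equilibria, while Simon, Solan, and Tomkowicz (2026) and the preprint \emph{Lim-Average Equilibrium in Stochastic Games} (2026) study Nash $\ep$-equilibria.

Much less is known about equilibria whose threats are credible.
Subgame-perfect $\ep$-equilibria exist in some classes of games with perfect information (Flesch et al., 2010; Kuipers et al., 2021).
With Borel payoffs they may fail to exist, even with two players and perfect information (Flesch et al., 2014).
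For games with a mediator, Myerson (1986) developed the theory of sequential rationality when the horizon is finite, and Heller (2012) proved the existence of sequential correlated approximate equilibria in a class of stopping games.
To our knowledge it has remained open whether correlation suffices to dispense with non-credible threats in general undiscounted stochastic games.

In the present paper we show that it does, both for the uniform criterion and for arbitrary bounded Borel payoffs.
We use the same kind of device as Solan and Vieille (2002), and all beliefs are determined by Bayes' rule.

The main difficulty is a circularity.
A player can be asked to take an action only if some scenario makes this action worthwhile for him, and this depends on how severely he can be punished.
How severely he can be punished depends in turn on the actions that the others can be asked to take.
We first find \emph{threat levels} that resolve this circularity.
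We then need a play that gives every player at least his level after every history, and uses only actions that can be asked for.

For the uniform criterion we obtain this play from the idea behind the \emph{modified game} of Solan (2017), which goes back to Solan (1999) and Solan and Vohra (2002).
In the modified game a player's expected discounted payoff is lowered to a cut-off whenever it exceeds it.
A high payoff now therefore cannot compensate him for a poor position later.
This yields a dichotomy: either the play moves on without harming anybody, or it stays and pays everybody enough.
In our variant the cut-off is the expected threat level at the end of a block of stages.

We use two further ideas from earlier work.
A punishment can be hidden from the punishers by letting them attribute their instructions to a rare event on the equilibrium path (Myerson, 1986; Sugaya and Wolitzky, 2017, 2021).
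A device that does not observe the play can send an instruction for every possible history (Solan and Vieille, 2002).

Section~\ref{sec:model} contains the model, and Section~\ref{sec:def} the equilibrium concept and the results.
In Section~\ref{sec:device} we reduce the problem to the construction of a threat system.
Threat levels are studied in Section~\ref{sec:levels} and the modified game in Section~\ref{sec:modified}.
We apply these tools to the uniform criterion in Section~\ref{sec:uniform}.
Borel payoffs are treated in Section~\ref{sec:borel}, and open problems in Section~\ref{sec:discussion}.

\section{Stochastic Games with a Device: the Model}
\label{sec:model}

\subsection{The Game Play}

A stochastic game has a finite set of players $I$, a finite set of states $S$, and a finite nonempty set of actions $A^i(s)$ for every player $i$ and state $s$.
Write $A(s):=\times_{i\in I}A^i(s)$.
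At stage $t\geq1$ the players observe the state $s_t$ and simultaneously choose actions.
The profile $a_t\in A(s_t)$ is made public, and $s_{t+1}$ is drawn according to a transition law $q(\cdot\mid s_t,a_t)$.

A \emph{history} is a sequence $h=(s_1,a_1,\ldots,s_t)$ all of whose transitions have positive probability.
We write $|h|:=t$, $s_h:=s_t$, and $A^i(h):=A^i(s_h)$.
The set of all histories, with arbitrary initial state, is $H$.
Every history counts as an extension of itself.
A \emph{play} is an infinite sequence all of whose prefixes are histories.
For a function $d$ on $H$ put
\[ Qd(h,a):=\sum_{s'}q(s'\mid s_h,a)\,d(h,a,s'), \]
and define $Qd(s,a)$ similarly when $d$ is a function on $S$.
Functions of actions are extended linearly to mixed and correlated actions.
Inequalities between vectors are coordinatewise, and $\|\cdot\|$ is the maximum norm.

An \emph{evaluation} is a sequence $(f_N)_{N\geq1}$ of Borel functions from plays to $[0,1]^I$.
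We consider two cases.
\begin{itemize}
\item The \emph{average evaluation}: $f^i_N=\frac1N\sum_{t=1}^Nu^i(s_t,a_t)$, where the stage payoffs $u^i(s,a)$ lie in $[0,1]$.
\item A \emph{Borel evaluation}: $f_N=f$ for every $N$, where $f$ is an arbitrary Borel function.
\end{itemize}
The restriction to $[0,1]$ is a normalization of bounded payoffs.

\subsection{Devices, Strategies, and Beliefs}

An \emph{autonomous device} consists of finite sets of signals $(Y^i_t)_{i\in I,t\geq1}$ and a probability distribution on their product.
The signals are drawn independently of the play.
Player $i$ privately observes $y^i_t\in Y^i_t$ just before he acts at stage $t$.
A \emph{private history} of player $i$ is a vector $h^i=(h,y^i_1,\ldots,y^i_{|h|})$, where $h\in H$ and the sequence of signals has positive probability.
A \emph{strategy} $\sigma^i$ assigns a mixed action to every private history.

A profile $\sigma$ has \emph{full support} if for every player $i$, every private history $h^i=(h,y^i_1,\ldots)$ has positive probability when the game starts at the first state of $h$, the others follow $\sigma^{-i}$, and player $i$ takes the actions recorded in $h$.
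In that case Bayes' rule determines the belief of player $i$ at $h^i$.
We denote by $\gamma^i_N(\sigma'^i,\sigma^{-i}\mid h^i)$ the expectation of $f^i_N$ under this belief, when player $i$ follows $\sigma'^i$ from $h^i$ on.

\section{Sequential Correlated Equilibrium: Definition and Summary of Results}
\label{sec:def}

\subsection{Definition}

\begin{definition}
\label{def:seq}
A \emph{sequential correlated $\ep$-equilibrium} consists of an autonomous device and a profile $\sigma$ with full support, such that for every player $i$ and every private history $h^i$,
\[ \limsup_{N\to\infty}\ \sup_{\sigma'^i}\Bigl(\gamma^i_N(\sigma'^i,\sigma^{-i}\mid h^i)-\gamma^i_N(\sigma\mid h^i)\Bigr)\leq\ep. \]
\end{definition}

\begin{remark}[On the information sets]
The condition is imposed after the player has seen his current signal, however unlikely that signal was.
It is also imposed at private histories that follow deviations, by him or by others.
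By full support, the beliefs are the only ones that are consistent in the sense of Kreps and Wilson (1982).
\end{remark}

\begin{remark}[On uniformity]
For the average evaluation, the definition implies that at every private history no deviation gains more than $2\ep$ in any sufficiently long game.
The same holds for every discount factor sufficiently close to $1$, because the discounted payoff is a convex combination of the $N$-stage payoffs in which the weight of each fixed $N$ vanishes.
In particular, we obtain a correlated uniform $2\ep$-equilibrium at every initial state.
\end{remark}

The following standard example shows why min-max threats cannot be used.

\begin{example}[An entry game]
Player~1 either stays out, and the game is absorbed with payoff $(\frac12,1)$, or enters.
If he enters, Player~2 either fights or yields, and the game is absorbed with payoff $(0,0)$ or $(1,\frac12)$, respectively.
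The min-max value of Player~1 after entry is $0$, and the threat to fight supports an equilibrium in which he stays out.
Under Definition~\ref{def:seq}, Player~2 fights with probability at most $2\ep$, whatever signals she has received.
Thus the lowest level to which Player~1 can credibly be held is close to $1$.
\end{example}

\subsection{Summary of Results}

\begin{theorem}
\label{thm:uniform}
For every $\ep>0$, every stochastic game with the average evaluation admits a sequential correlated $\ep$-equilibrium.
\end{theorem}

\begin{theorem}
\label{thm:borel}
For every $\ep>0$, every stochastic game with a Borel evaluation admits a sequential correlated $\ep$-equilibrium.
\end{theorem}

The proofs rest on the following results.
\begin{itemize}
\item A threat system can be turned into a sequential correlated equilibrium (Theorem~\ref{thm:device}).
\item For the average evaluation there are levels that can be enforced with the actions that they themselves make credible (Theorem~\ref{thm:levels}).
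\item In the modified game all players can simultaneously be given approximately their levels (Theorem~\ref{thm:modified}).
This yields a finite automaton that does so in the original game after every history that it generates (Theorem~\ref{thm:automaton}).
\item For a Borel evaluation, suitable levels are obtained by raising them in small steps (Theorem~\ref{thm:borellevels}).
\end{itemize}

\section{From Threat Systems to Sequential Equilibria}
\label{sec:device}

A \emph{restriction} $B$ assigns a nonempty set $B^i(h)\subseteq A^i(h)$ to every player and every history.
Put $B(h):=\times_jB^j(h)$ and $B^{-i}(h):=\times_{j\neq i}B^j(h)$.
A \emph{plan} $\pi$ starting at $h$ assigns a correlated action $\pi(h')\in\Delta(A(h'))$ to every extension $h'$ of $h$.
We think of the profile drawn from $\pi(h')$ as a vector of recommendations.
The plan \emph{reaches} $h'$ if $h'$ has positive probability when all recommendations are obeyed.
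The corresponding expectation is $\E_\pi$.

\begin{definition}
\label{def:system}
An \emph{$\ep$-threat system} consists of a restriction $B$, a plan $\pi_h$ starting at each history $h$, and, for each player $i$ and history $g$, a \emph{threat} $\tau^i_g$ and a \emph{reply} $\rho^i_g$.
To every extension $g'$ of $g$ the threat assigns an element of $\Delta(B^{-i}(g'))$, and the reply an element of $\Delta(A^i(g'))$.
The following conditions are required.
\begin{itemize}
\item[(T.1)] At every history $h'$ that it reaches, $\pi_h$ recommends only profiles in $B(h')$.
At $h$ itself it recommends every action in $B^i(h)$ with positive probability, for every $i$.
The limit $w(h):=\lim_N\E_{\pi_h}[f_N]$ exists.
\item[(T.2)] For every $i$, every $g$, and every extension $g'$ of $g$,
\[ \limsup_{N\to\infty}\Bigl(\sup_\rho\E_{g',\rho,\tau^i_g}[f^i_N]-\E_{g',\rho^i_g,\tau^i_g}[f^i_N]\Bigr)\leq\ep, \]
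where $\rho$ ranges over the behavior strategies of player $i$ in the game without a device.
\item[(T.3)] Put $p^i_N(g):=\sup_\rho\E_{g,\rho,\tau^i_g}[f^i_N]$.
There is a sequence $\delta_N\downarrow0$ such that, whenever $\pi_h$ reaches $h'$ and recommends $a^i$ there with positive probability,
\[ \E_{\pi_h}\bigl[Qp^i_N(h',b^i,a^{-i})\mid h',a^i\bigr]\leq\E_{\pi_h}\bigl[f^i_N\mid h',a^i\bigr]+\ep+\delta_N \]
for every $b^i\in A^i(h')$ and every $N$.
\end{itemize}
\end{definition}

Thus the threats deter disobedience, and every action that a threat may call for is also recommended by some plan.

\begin{theorem}
\label{thm:device}
Let $\ep\in(0,1)$.
If there is an $\ep$-threat system, then there is a sequential correlated $6\ep$-equilibrium.
\end{theorem}

\begin{proof}
\step{1}{The device.}
The device attaches to every history $h$ a \emph{status} and a vector of \emph{messages} $m(h)=(m^j(h))_{j\in I}$.
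Here $m^j(h)\in M^j(h):=B^j(h)\cup\{*\}$, and $*$ means that the player is free.
The signal of player $j$ at stage $t$ is the finite list $(m^j(h))_{|h|=t}$.

The status is either $(0,g)$, meaning that $\pi_g$ is in force, or $(i,g)$, meaning that $\tau^i_g$ is in force.
A history $h$ with $|h|=1$ has status $(0,h)$.
Let $\alpha(h)>0$ be the least probability with which $\pi_h(h)$ recommends an action of $B^j(h)$, over all $j$.
Put $\zeta(h):=\ep2^{-|h|}/3$.
The draw at $h$ uses fresh randomness.
If the status is $(0,g)$, the draw is
\begin{itemize}
\item a \emph{restart} with probability $\zeta(h)$: $m(h)$ is drawn from $\pi_h(h)$;
\item \emph{free} with probability $\zeta(h)$: all messages are $*$;
\item \emph{scrambled} with probability $\ep\alpha(h)\zeta(h)$: $m(h)$ is uniform on $\times_jM^j(h)$;
\item \emph{regular} otherwise: $m(h)$ is drawn from $\pi_g(h)$.
\end{itemize}
If the status is $(i,g)$, the draw is scrambled with probability $\zeta(h)$, and is regular otherwise.
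In the latter case $m^{-i}(h)$ is drawn from $\tau^i_g(h)$, and $m^i(h)$ is independent of it and uniform on $M^i(h)$.

The status of a successor $h'=(h,a,s')$ is defined as follows.
A status $(i,g)$ with $i\in I$ never changes.
Say that player $j$ \emph{disobeys} if $m^j(h)\notin\{*,a^j\}$.
If the status of $h$ is $(0,g)$ and somebody disobeys, the status of $h'$ is $(j,h')$, where $j$ is the first such player in a fixed order.
If nobody disobeys, it is $(0,g)$ after a regular draw, $(0,h)$ after a restart, and $(0,h')$ otherwise.
By induction, a history with status $(0,g)$ is reached by $\pi_g$.

This is done for all histories, realized or not, so the device is autonomous.

\step{2}{The strategies.}
Let $z(h)$ be a Nash equilibrium of the one-shot game with payoffs $Qw(h,\cdot)$.
Let $\widetilde z^j(h)$ play $z^j(h)$ with probability $1-\ep/|I|$, and a uniformly chosen action otherwise.
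Under $\sigma^j$, player $j$ looks only at the messages attached to the realized histories.
As long as he has never disobeyed, he plays $m^j(h)$ if it is an action, and $\widetilde z^j(h)$ if it is $*$.
If his first disobedience led to the history $g$, he follows $\rho^j_g$ from then on.

The profile $\sigma$ has full support.
Indeed, fix a private history of player $i$ at stage $t$.
With positive probability all draws at histories of length at most $t$ are scrambled, give player $i$ the recorded messages, and give $*$ to everybody else.
The other players then use completely mixed actions.

\step{3}{Giving the deviator more information.}
Fix a player $i$, and assume from now on that the others follow $\sigma^{-i}$.
In particular they never disobey.
At every realized history $h$, tell player $i$ not only $m^i(h)$, but also all draws at shorter histories and all draws at other histories of the same length.
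Every private history splits into finitely many of these finer information sets, so it suffices to bound the gain at each of them that has positive probability.

Player $i$ now knows the status of $h$.
Given all his information except $m^i(h)$, the draw at $h$ has the law described in Step~1.
Draws at unrealized histories affect neither the actions of the others nor later draws along the play.
For player $i$ they are merely private randomization.

Under every strategy, the conditional probability of a nonregular draw along the play from any given stage on is at most $\sum_t\ep2^{-t}\leq\ep$.
Call the device \emph{quiet} from some stage on if all its draws from that stage on are made regular.
Making the device quiet changes every expected payoff by at most $\ep$, and hence every gain by at most $2\ep$.
Below, $o(1)$ denotes a term that vanishes as $N\to\infty$, uniformly over the deviations.

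\step{4}{A player who has disobeyed.}
The status of $h$ is $(i,g)$, and $\sigma^i$ follows $\rho^i_g$.
The message $m^i(h)$ is independent of the type of the draw and of the other messages, so it carries no information.
If the device is quiet from the current stage on, the others follow $\tau^i_g$.
By (T.2) the gain is at most $3\ep+o(1)$.

\step{5}{A player who has never disobeyed.}
Suppose first that a plan is in force and the device is quiet.
Then player $i$ cannot gain more than $\ep+\delta_N$ over obedience, whether or not he has already seen his current recommendation.
Indeed, a deviation coincides with obedience until the first disobedience, and leads to some history $g$ from which it yields at most $p^i_N(g)$.
The claim follows by conditioning on the history, the recommendation, and the action at the first disobedience, and applying (T.3).

Now consider the actual device at $h$.
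Every message in $M^i(h)$ has probability at least $\alpha(h)\zeta(h)$, owing to restarts and free draws.
Hence, given $m^i(h)$, the draw is scrambled with probability at most $\ep$.
This event contributes at most $\ep$ to the gain.

For each of the other types of draw, tell player $i$ the type, and make the device quiet from the next stage on.
If the draw is regular or a restart, the gain is at most $\ep+o(1)$, as shown above.
If it is free, then $\sigma^i$ yields
\[ Qw^i(h,\widetilde z(h))-o(1)\geq Qw^i(h,z(h))-\ep-o(1), \]
while a deviation yields at most
\[ \max_{b^i}Qw^i(h,b^i,\widetilde z^{-i}(h))+\ep+o(1)\leq Qw^i(h,z(h))+2\ep+o(1). \]
Altogether the gain is at most $\ep+2\ep+3\ep+o(1)$.
\end{proof}

\section{Threat Levels}
\label{sec:levels}

In Sections~\ref{sec:levels}--\ref{sec:uniform} we consider the average evaluation, and we fix $\eta\in(0,\frac14)$.
A \emph{level vector} is an element $c=(c^i(s))$ of $[0,1]^{I\times S}$.

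\begin{definition}
For $r\geq0$, let $O_r(s;c)$ be the set of all $\nu\in\Delta(A(s))$ such that
\[ \sum_{a^{-i}}\nu(a^i,a^{-i})\Bigl(Qc^i(s,a^i,a^{-i})-Qc^i(s,b^i,a^{-i})+r\Bigr)\geq0 \]
for every player $i$ and all $a^i,b^i\in A^i(s)$.
Let $B^i_r(s;c)$ be the set of actions of player $i$ that have positive probability under some element of $O_r(s;c)$.
We write $B_r(c)$ for the family of these sets.
\end{definition}

The set $O_r(s;c)$ is a polytope that increases with $r$.
It contains every Nash equilibrium of every one-shot game whose payoffs are within $r/2$ of $Qc(s,\cdot)$, and so it is nonempty.
Moreover,
\begin{equation}
\label{eq:shift}
\|c-c'\|\leq d\quad\Longrightarrow\quad B_r(c)\subseteq B_{r+2d}(c').
\end{equation}

For a family $B=(B^i(s))$ of nonempty sets of actions and for $\mu\in[0,1]$, define
\[ (T^B_\mu c)^i(s):=\min_{y\in\Delta(B^{-i}(s))}\ \max_{b\in A^i(s)}\bigl(\mu u^i(s,b,y)+(1-\mu)Qc^i(s,b,y)\bigr). \]
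The $i$'th coordinate of $T^B_\mu$ is the Shapley operator, for the discount factor $1-\mu$, of a zero-sum game $\Gamma^i_B$.
In this game player $i$ is unrestricted, and the others act as a single minimizer who is confined to $B^{-i}$.
Note that $T^B_\mu c$ is nonincreasing in $B$.

The value of $\Gamma^i_B$ jumps when $B$ changes, and $B_r(c)$ jumps when $c$ changes.
We therefore use two tolerances.

\begin{theorem}
\label{thm:levels}
There are a level vector $c$, a number $\mu_0>0$, and a continuous map $\mu\mapsto c_\mu$ from $[0,\mu_0]$ to level vectors, such that $c_0=c$ and
\begin{equation}
\label{eq:sandwich}
T_\mu^{B_{4\eta}(c)}c_\mu\ \leq\ c_\mu\ \leq\ T_\mu^{B_\eta(c)}c_\mu,\qquad\forall\mu\in[0,\mu_0].
\end{equation}
\end{theorem}

\begin{proof}
For $\mu\in(0,1)$ define a map from the set of level vectors to itself by
\[ \Phi_\mu(c):=\frac1\eta\int_{2\eta}^{3\eta}T_\mu^{B_r(c)}c\;dr. \]
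The integrand is monotone in $r$, and its coordinates lie in $[0,1]$.
If $\|c-c'\|\leq d$, then by Eq.~(\ref{eq:shift}) we have $T_\mu^{B_r(c)}c\geq T_\mu^{B_{r+2d}(c')}c'-d$.
Hence $\Phi_\mu(c)\geq\Phi_\mu(c')-d-2d/\eta$, and by symmetry $\Phi_\mu$ is continuous.
By Brouwer's theorem it has a fixed point $\widetilde c$, which satisfies
\begin{equation}
\label{eq:fp}
T_\mu^{B_{3\eta}(\widetilde c)}\widetilde c\ \leq\ \widetilde c\ \leq\ T_\mu^{B_{2\eta}(\widetilde c)}\widetilde c.
\end{equation}

By the Tarski--Seidenberg theorem, the set of pairs $(\mu,\widetilde c)$ that satisfy Eq.~(\ref{eq:fp}) is semi-algebraic.
It therefore has a semi-algebraic selection $\mu\mapsto c_\mu$.
A bounded semi-algebraic function is continuous on some interval $(0,\mu_0]$ and has a limit at $0$.
Call this limit $c=c_0$, and decrease $\mu_0$ so that $\|c_\mu-c\|\leq\eta/2$ on $[0,\mu_0]$.
By Eq.~(\ref{eq:shift}), $B_\eta(c)\subseteq B_{2\eta}(c_\mu)$ and $B_{3\eta}(c_\mu)\subseteq B_{4\eta}(c)$.
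This gives Eq.~(\ref{eq:sandwich}) for $\mu>0$, and the case $\mu=0$ follows by continuity.
\end{proof}

We fix $c$ and $(c_\mu)$ until the end of Section~\ref{sec:uniform}, and put $e(\lambda):=\max_{\mu\leq\lambda}\|c_\mu-c\|$.
The left inequality in Eq.~(\ref{eq:sandwich}) will provide the threats.
The right inequality will provide the plans.

\section{The Modified Game}
\label{sec:modified}

\subsection{Definition and a Fixed Point}

Let $\lambda\in(0,1)$, and let $x=(x^i(s))$ be a stationary profile.
A \emph{block} from a state $z$ is a play of $x$ that starts at $z$ and is stopped after each stage with probability $\lambda$.
The discounted time spent in $s$ is
\[ t_\lambda(z,x;s):=\lambda\sum_{n\geq1}(1-\lambda)^{n-1}\prob_{z,x}(s_n=s). \]
The state that follows the last stage of the block is the \emph{end state}.
Its law is
\[ P_\lambda(z,x;s'):=\sum_st_\lambda(z,x;s)\,q(s'\mid s,x(s)). \]
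These quantities satisfy the balance equation
\begin{equation}
\label{eq:balance}
t_\lambda(z,x;s)=\lambda\mathbf 1_{\{s=z\}}+(1-\lambda)P_\lambda(z,x;s).
\end{equation}
The discounted payoff in the block and the expected level at its end are
\[ U^i_\lambda(z,x):=\sum_st_\lambda(z,x;s)\,u^i(s,x(s)),\qquad C^i_\lambda(z,x):=\sum_sP_\lambda(z,x;s)\,c^i(s). \]

\begin{definition}
The \emph{modified payoff} of player $i$ at the initial state $z$ is
\[ \widehat\gamma^i_\lambda(z,x):=(1-\eta)\,C^i_\lambda(z,x)+\eta\min\bigl\{U^i_\lambda(z,x),\,C^i_\lambda(z,x)\bigr\}. \]
\end{definition}

\begin{remark}[Comparison with Solan's modified game]
As in Solan (2017), the cut-off is applied to an expected discounted payoff, and the profile that we find depends on the initial state.
Here, however, the cut-off $C^i_\lambda$ depends on the profile.
We also do not look for an equilibrium of the modified payoffs, because it might use actions outside $B_\eta(c)$, against which the levels are not guaranteed.
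Instead we write the cut-off as
\begin{equation}
\label{eq:dual}
\widehat\gamma^i_\lambda=\min_{\theta\in[0,\eta]}\bigl(\theta U^i_\lambda+(1-\theta)C^i_\lambda\bigr),
\end{equation}
and let the minimizing $\theta$ select the discount factor with which player $i$ protects his level.
\end{remark}

\begin{theorem}
\label{thm:modified}
For every sufficiently small $\lambda>0$ and every state $z$, there is a stationary profile $x$ such that for every state $s$ and every player $i$:
\begin{itemize}
\item[(M.1)] $x(s)\in O_\eta(s;c)$;
\item[(M.2)] $\widehat\gamma^i_\lambda(z,x)\geq c^i(z)-2e(\lambda)$;
\item[(M.3)] $C^i_\lambda(s,x)\geq c^i(s)-\eta-2e(\lambda)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\lambda\leq\mu_0$ satisfy $\lambda+e(\lambda)\leq\eta/2$.
For $\theta\in[0,\eta]^I$ put $\mu^i:=\theta^i\lambda$.
Let $G_\theta(s)$ be the one-shot game in which the payoff of player $i$ is
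\[ \mu^iu^i(s,a)+(1-\mu^i)\,Qc^i_{\mu^i}(s,a). \]
Consider the correspondence that assigns to $(x,\theta)$ all pairs $(x',\theta')$ such that, for every $i$ and $s$,
\begin{itemize}
\item $x'^i(s)$ is a best reply to $x^{-i}(s)$ in $G_\theta(s)$;
\item $\theta'^i$ attains the minimum in Eq.~(\ref{eq:dual}) at $(z,x)$.
\end{itemize}
It has nonempty convex values and a closed graph.
By Kakutani's theorem it has a fixed point $(x,\theta)$.

The profile $x(s)$ is a Nash equilibrium of $G_\theta(s)$, whose payoffs are within $\eta/2$ of $Qc(s,\cdot)$.
This proves (M.1).
In particular, $x^{-i}(s)$ is supported on $B^{-i}_\eta(s;c)$.
Fix $i$, and write $\phi:=c^i_{\mu^i}$.
Since $x^i(s')$ is a best reply, the right inequality in Eq.~(\ref{eq:sandwich}) gives
\[ \phi(s')\leq\mu^iu^i(s',x(s'))+(1-\mu^i)\,Q\phi(s',x(s')),\qquad\forall s'\in S. \]
Fix a state $s$ and average this inequality with the weights $t_\lambda(s,x;s')$.
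Put $F:=\sum_{s'}P_\lambda(s,x;s')\phi(s')$.
By Eq.~(\ref{eq:balance}) we obtain
\[ \lambda\phi(s)+(1-\lambda)F\leq\mu^iU^i_\lambda(s,x)+(1-\mu^i)F, \]
that is, $\phi(s)\leq\theta^iU^i_\lambda(s,x)+(1-\theta^i)F$.
As $\|\phi-c^i\|\leq e(\lambda)$,
\[ c^i(s)\leq\theta^iU^i_\lambda(s,x)+(1-\theta^i)\,C^i_\lambda(s,x)+2e(\lambda). \]
For $s=z$ this is (M.2), by the choice of $\theta^i$.
For a general $s$ it implies (M.3), since $\theta^i\leq\eta$ and payoffs lie in $[0,1]$.
\end{proof}

\subsection{From Blocks to an Automaton}

We cannot simply repeat blocks forever, because the errors $2e(\lambda)$ would accumulate.
We use correlation to remove them.

An \emph{automaton} has a finite set of \emph{configurations}, each consisting of a memory element and a state.
Every state has an initial configuration.
In each configuration the automaton draws an action profile from a given distribution.
The next state is drawn according to $q$, and the memory is then updated, possibly at random.
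The configurations form a finite Markov chain.
Consequently, from every configuration the long-run average payoff exists, and the expected sum of $n$ stage payoffs differs from $n$ times this average by at most a constant.

\begin{theorem}
\label{thm:automaton}
There is an automaton such that, in every configuration with state $s$, the distribution of the action profile lies in $O_\eta(s;c)$ and the long-run average payoff is at least $c(s)-4\eta$.
\end{theorem}

\begin{proof}
\step{1}{The limit chain.}
Let $\lambda_n\to0$, and let $x^z_n$ be the profile given by Theorem~\ref{thm:modified} for $\lambda_n$ and $z$.
The \emph{$n$-block from $z$} is the block from $z$ under $x^z_n$.
Write $x^z_n(s)$ as a convex combination of the finitely many vertices of $O_\eta(s;c)$.
We view each stage of the block as first drawing a vertex $\nu$ and then drawing an action profile from $\nu$.
In this case we say that the pair $(s,\nu)$ is \emph{used}.

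Pass to a subsequence along which the following quantities converge, for all $z$ and $(s,\nu)$:
\begin{itemize}
\item the law $P_n(z,\cdot)$ of the end state, to a limit $P(z,\cdot)$;
\item the probability that the $n$-block from $z$ uses $(s,\nu)$ at least once;
\item $\lambda_n$ times the expected number of uses of $(s,\nu)$, to a limit $\varphi^z(s,\nu)$.
\end{itemize}
Then $\varphi^z$ is a probability distribution over pairs.
By Eq.~(\ref{eq:balance}) it is \emph{invariant}:
\[ \sum_\nu\varphi^z(s',\nu)=\sum_{s,\nu}\varphi^z(s,\nu)\,q(s'\mid s,\nu),\qquad\forall s'\in S. \]
Put $U(z):=\sum_{s,\nu}\varphi^z(s,\nu)u(s,\nu)$.
By (M.2), for every player $i$,
\begin{equation}
\label{eq:dichotomy}
c^i(z)\leq(1-\eta)\,Pc^i(z)+\eta\min\{U^i(z),Pc^i(z)\}.
\end{equation}
The cut-off in Eq.~(\ref{eq:dichotomy}) has two consequences.
First, $c\leq Pc$, so $c$ is equal to a constant vector $c_R$ on each recurrent class $R$ of $P$.
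Second, for $z\in R$ we have $Pc(z)=c(z)=c_R$, and therefore $U(z)\geq c_R$.

\step{2}{Recurrent classes.}
Fix a recurrent class $R$.
Let $E_R$ be the set of pairs that are used with positive limit probability by the $n$-block from some $z\in R$.
Let $S_R\supseteq R$ be the set of states that appear in these pairs.
With probability tending to $1$, the $n$-block from $z\in R$ uses only pairs in $E_R$ and has its end state in $R$.
We note four properties.

(a) \emph{If $(s,\nu)\in E_R$ and $q(s'\mid s,\nu)>0$, then $s'\in S_R$.}
Indeed, after a use of $(s,\nu)$ the block plays a stage at $s'$ with probability $(1-\lambda_n)q(s'\mid s,\nu)$.

(b) \emph{Any two states of $S_R$ are joined by a path of positive probability that uses only pairs in $E_R$.}
Indeed, every $s\in S_R$ lies on such a path from $R$ to $R$.
There is also such a path from $z$ to $z'$ whenever $z\in R$ and $P(z,z')>0$, and $P$ is irreducible on $R$.

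(c) \emph{For $z\in R$, the distribution $\varphi^z$ is supported on $E_R$.}
Indeed, from the first use of a pair on, the expected length of the block is $1/\lambda_n$.
So $\varphi^z(s,\nu)$ is at most the limit probability that $(s,\nu)$ is used.

(d) \emph{For $s\in S_R$ we have $c(s)\leq c_R+\eta$.}
Indeed, for some $z\in R$ the $n$-block from $z$ plays a stage at $s$ with probability bounded away from $0$.
By the Markov property, the block from $s$ under $x^z_n$ has its end state in $R$ with probability tending to $1$.
Hence $C_{\lambda_n}(s,x^z_n)\to c_R$, and (M.3) applies.

By (a) and (b), choosing uniformly among the pairs of $E_R$ available at the current state defines an irreducible chain on $S_R$.
Let $\varphi^0$ be its invariant distribution over pairs.
Fix $z\in R$ and put $\varphi:=(1-\eta)\varphi^z+\eta\varphi^0$.
This distribution is invariant, and by (c) its support is exactly $E_R$.
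Define
\[ y_R(s):=\frac{\sum_\nu\varphi(s,\nu)\,\nu}{\sum_\nu\varphi(s,\nu)}\in O_\eta(s;c),\qquad s\in S_R. \]
Under $y_R$ the play is an irreducible chain on $S_R$, whose invariant distribution is the marginal of $\varphi$.
Its long-run average payoff is therefore at least $(1-\eta)U(z)\geq c_R-\eta$.
By (d) this is at least $c(s)-2\eta$ for every $s\in S_R$.

\step{3}{The automaton.}
Fix a large $n$.
When started at a state of a recurrent class $R$ of $P$, the automaton plays $y_R$ forever.
Its configurations are then $(R,s)$ with $s\in S_R$.
When started at a transient state $z$ of $P$, it plays the $n$-block from $z$, in configurations $(z,s)$, and it is started afresh at the end state.
All the distributions that it uses lie in the sets $O_\eta(s;c)$.
The configurations $(R,s)$ were handled in Step~2.

Let $W(z)$ be the long-run average payoff when the automaton is started at $z$.
For recurrent $z$ we have $W(z)\geq c(z)-\eta$.
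Under $P$ the recurrent states are reached almost surely, and since $c\leq Pc$, the expectation of $c$ at the first recurrent state is at least $c(z)$.
As $P_n\to P$, for large $n$ these states are also reached almost surely under $P_n$, and the hitting distributions converge.
Hence $W(z)\geq c(z)-2\eta$ for every $z$, provided $n$ is large.
Finally, by (M.3), the long-run average payoff from a configuration $(z,s)$ is at least
\[ C_{\lambda_n}(s,x^z_n)-2\eta\geq c(s)-3\eta-2e(\lambda_n)\geq c(s)-4\eta.\qedhere \]
\end{proof}

\section{Application: The Average Evaluation}
\label{sec:uniform}

We need the theorem of Mertens and Neyman (1981) in a form that applies after every history.
For completeness we recall their argument.

\begin{lemma}[Mertens and Neyman, 1981]
\label{lem:mn}
Consider a finite zero-sum stochastic game with payoffs in $[0,1]$.
Let $v_\mu$ be its value for the discount factor $1-\mu$, and let $v:=\lim_{\mu\to0}v_\mu$.
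There are constants $L,K>0$ and a strategy of the maximizer with the following properties.
The mixed action depends only on the state and on a counter $\ell\geq L$, which is updated using the stage payoff and the next state.
From every state $s$ and every counter value $\ell$, against every strategy of the minimizer, the expected sum of $n$ stage payoffs is at least $n(v(s)-7\eta)-\ell-K$.
\end{lemma}

\begin{proof}
By Bewley and Kohlberg (1976), $v_\mu$ is a Puiseux series near $0$.
Hence $\|dv_\mu/d\mu\|=O(\mu^{\beta-1})$ for some $\beta\in(0,1)$.
Put $\mu(\ell):=\ell^{-1-\beta}$ and $\Lambda(\ell):=\int_\ell^\infty\mu(\ell')\,d\ell'$.
The derivative of $\ell\mapsto v_{\mu(\ell)}$ is $O(\ell^{-\beta^2}\mu(\ell))$.
We can therefore choose $L>1$ such that, whenever $\ell,\ell'\geq L$ and $|\ell'-\ell|\leq2$,
\begin{gather*}
\|v_{\mu(\ell')}-v_{\mu(\ell)}\|\leq\eta\mu(\ell),\qquad\Lambda(\ell)-\Lambda(\ell')\geq\mu(\ell)(\ell'-\ell-\eta),\\
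\|v_{\mu(\ell)}-v\|\leq\eta,\qquad\Lambda(\ell)\leq\eta.
\end{gather*}
At stage $t$ the maximizer plays an optimal stationary mixed action for $\mu_t:=\mu(\ell_t)$.
Denoting the stage payoff by $u_t$, he sets
\[ \ell_{t+1}:=\max\{L,\ \ell_t+u_t-v_{\mu_t}(s_{t+1})+4\eta\}. \]
Put $X_t:=v_{\mu_t}(s_t)-\Lambda(\ell_t)\in[-\eta,1]$.
By the choice of $L$,
\[ X_{t+1}-X_t\geq\mu_tu_t+(1-\mu_t)v_{\mu_t}(s_{t+1})-v_{\mu_t}(s_t)+2\eta\mu_t. \]
By Shapley's equation, the conditional expectation of the right-hand side is at least $2\eta\mu_t$.
Thus $(X_t)$ is a submartingale and $\E[\sum_t\mu_t]\leq1/\eta$.
The expected number of stages with $\ell_t=L$ is then at most $K:=1/(\eta\mu(L))$.
Finally,
\[ u_t\geq v_{\mu_t}(s_{t+1})-4\eta+\ell_{t+1}-\ell_t-\mathbf 1_{\{\ell_{t+1}=L\}}, \]
and $\E[v_{\mu_t}(s_{t+1})]\geq\E[X_{t+1}]-\eta\geq v(s)-3\eta$.
The result follows by summing over $t$.
\end{proof}

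The analogous statement for the minimizer follows by considering the payoff $1-u$.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We construct a $15\eta$-threat system.
Since $\eta$ can be taken arbitrarily small, Theorem~\ref{thm:device} then completes the proof.
The restriction is $B^i(h):=B^i_{4\eta}(s_h;c)$.

\step{1}{Threats and replies.}
Let $v^i_\mu$ be the discounted value of $\Gamma^i_B$, and let $v^i$ be its limit.
The Shapley operator is a monotone contraction, so the left inequality in Eq.~(\ref{eq:sandwich}) gives $v^i_\mu\leq c^i_\mu$.
Hence $v^i\leq c^i$.

Let $\tau^i_g$ and $\rho^i_g$ be the strategies given by Lemma~\ref{lem:mn} for the minimizer and the maximizer in $\Gamma^i_B$, with their counters at the lowest value at $g$.
The rule that updates the counters makes sense after every action profile, so both strategies are defined on all extensions of $g$.
At an extension $g'$ the counters have some finite values.
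From there the threat holds player $i$ to $v^i(s_{g'})+7\eta+o(1)$, and the reply guarantees him $v^i(s_{g'})-7\eta-o(1)$.
This proves (T.2).

\step{2}{Plans.}
By convexity there is $\nu(s)\in O_{4\eta}(s;c)$ whose marginal for each player $i$ has support $B^i_{4\eta}(s;c)$.
Draw the profile at $h$ from $\nu(s_h)$, and start the automaton of Theorem~\ref{thm:automaton} at the next state.
Let $\pi_h$ be the plan that induces the same distribution over plays.
Then (T.1) holds.

\step{3}{Obedience.}
Let $h'$ be reached by $\pi_h$, and let $a^i$ be recommended there.
If $|h'|>N$, then $f_N$ is determined by $h'$ and (T.3) is trivial.
Otherwise put $n:=N-|h'|$ and $s:=s_{h'}$.
Condition also on the memory of the automaton at $h'$, if it has started.
Then the recommended profile is drawn from an element of $O_{4\eta}(s;c)$.

There is a constant $K'$, independent of $h$, $h'$, and $N$, for which the following two bounds hold.
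If player $i$ obeys, then by Theorem~\ref{thm:automaton} the expected sum of his payoffs in the $n$ stages after the current one is at least
\[ n\bigl(\E[Qc^i(s,a^i,a^{-i})\mid a^i]-4\eta\bigr)-K'. \]
If he plays $b^i$ and then faces the threat, this sum is at most
\[ n\bigl(\E[Qc^i(s,b^i,a^{-i})\mid a^i]+7\eta\bigr)+K'. \]
By the definition of $O_{4\eta}(s;c)$, the second bound exceeds the first by at most $15\eta n+2K'$.
The current stage contributes at most $1$.
Averaging over the memory, we obtain (T.3) with $\delta_N=(2K'+1)/N$.
\end{proof}

\section{Borel Evaluations}
\label{sec:borel}

In this section the payoff is a Borel function $f$ with values in $[0,1]^I$, and $\eta>0$ is fixed.
Levels now depend on the whole history.
The value is not continuous under pointwise limits of restrictions, so we replace the fixed point by a monotone construction.
Iterative raising of levels has been used in games with perfect information, for example by Flesch et al.\ (2010).

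\subsection{Results on Zero-Sum Games}

For a restriction $B$, let $\Gamma^i_B$ be the zero-sum game with payoff $f^i$ in which player $i$ is unrestricted and the others, as a single minimizer, choose from $B^{-i}(h)$ at each history $h$.
This game can be started at any history.

\begin{definition}
A function $D:H\to[0,1]$ is an \emph{$(i,B)$-certificate} if
\begin{itemize}
\item[(C.1)] $D(h)\leq\min_{y\in\Delta(B^{-i}(h))}\max_{b\in A^i(h)}QD(h,b,y)$ for every history $h$;
\item[(C.2)] $\liminf_tD(h_t)\leq f^i$ on every play, where $h_t$ is the prefix of length $t$.
\end{itemize}
A function $c:H\to[0,1]^I$ is \emph{secure against $B$} if each $c^i$ is the pointwise supremum of a nonempty family of $(i,B)$-certificates.
\end{definition}

A certificate remains one when $B$ shrinks.
Also, if $D$ is a certificate and $r\geq0$, then so is $\max\{D-r,0\}$.
We use two published results.

\begin{theorem}[Martin, 1998; Maitra and Sudderth, 1998]
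\label{thm:martin}
The game $\Gamma^i_B$ has a value $v^i_B(h)$ at every history $h$.
For every $r<v^i_B(h)$ there is an $(i,B)$-certificate $D$ with $D(h)\geq r$.
\end{theorem}

The certificate is the function generated by a winning strategy in Martin's auxiliary game, extended by $0$ to all other histories.

\begin{theorem}[Mashiah-Yaakovi, 2015; see also Flesch et al., 2021]
\label{thm:subgame}
In $\Gamma^i_B$ each side has a strategy that is $\eta$-optimal in the subgame at every history.
\end{theorem}

This includes histories in which the others have played outside $B$: start a new copy of the game after each such move.

\subsection{Threat Levels for a Borel Evaluation}

Let $c:H\to[0,1]^I$.
A plan $\pi$ is \emph{$c$-obedient} if, whenever it reaches $h'$ and recommends $a^i$ there with positive probability,
\[ \E_\pi[f^i\mid h',a^i]\geq\E_\pi[Qc^i(h',b^i,a^{-i})\mid h',a^i]-4\eta,\qquad\forall b^i\in A^i(h'). \]
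After multiplication by the probability of $(h',a^i)$, this condition is linear in the distribution over plays.
Hence a mixture of $c$-obedient plans is $c$-obedient.
So is the continuation of a $c$-obedient plan at a history that it reaches.

Let $B^i_c(h)$ be the set of actions that some $c$-obedient plan starting at $h$ recommends to player $i$ at $h$ with positive probability.
If $c\leq c'$, then every $c'$-obedient plan is $c$-obedient, and so $B_{c'}\subseteq B_c$.

\begin{definition}
The function $c$ is \emph{admissible} if
\begin{itemize}
\item[(A.1)] at every history $h$ there starts a $c$-obedient plan with expected payoff at least $c(h)-\eta$;
\item[(A.2)] $c$ is secure against $B_c$.
\end{itemize}
\end{definition}

By (A.1), $B_c$ is a restriction.
The function $c\equiv0$ is admissible.

\begin{theorem}
\label{thm:borellevels}
There is an admissible $c$ such that $v^i_{B_c}\leq c^i$ for every player $i$.
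\end{theorem}

The proof uses the following lemma.
The switching of certificates in its second step follows Mashiah-Yaakovi (2015) and Flesch and Solan (2022).

\begin{lemma}
\label{lem:extension}
Let $\calK$ be a nonempty totally ordered set of admissible functions, and let $B:=\bigcap_{c\in\calK}B_c$.
If $c_*:H\to[0,1]^I$ is secure against $B$ and $\sup\calK\leq c_*\leq\sup\calK+\eta$, then $c_*$ is admissible.
\end{lemma}

\begin{proof}
The sets $B^i_c(h)$, $c\in\calK$, are finite, nonempty, and nested, so $B$ is a restriction.

\step{1}{One-shot equilibria lie in $B$.}
Fix $h$, and let $d$ satisfy $c_*-\eta\leq d\leq c_*$ at the successors of $h$.
Let $x$ be a Nash equilibrium of the one-shot game $Qd(h,\cdot)$.
We claim that $x$ is supported on $B(h)$.

Let $c\in\calK$.
Since $h$ has finitely many successors, there is $c'\in\calK$ such that $c'\geq c$, and $c'\geq c_*-2\eta$ at all of them.
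Consider the plan that plays $x$ at $h$, and continues from each successor with the plan given by (A.1) for $c'$.
The continuation plans are $c$-obedient and yield at least $c'-\eta\geq d-3\eta$.
Given a recommendation $a^i$ at $h$, the expected payoff of player $i$ is therefore at least
\[ Qd^i(h,a^i,x^{-i})-3\eta\geq Qd^i(h,b^i,x^{-i})-3\eta\geq Qc^i(h,b^i,x^{-i})-4\eta \]
for every $b^i$.
The plan is thus $c$-obedient, and $x$ is supported on $B_c(h)$.
As $c\in\calK$ was arbitrary, the claim follows.

\step{2}{Condition (A.1).}
Fix $h_0$.
For every player $i$ and every extension $h$ of $h_0$ we choose an $(i,B)$-certificate $D^i_h\leq c^i_*$.
At $h_0$ we require $D^i_{h_0}(h_0)\geq c^i_*(h_0)-\eta/2$.
For a successor $g$ of $h$ put
\[ d^i(g):=\max\{D^i_h(g),\ c^i_*(g)-\eta\}. \]
If $D^i_h(g)\geq c^i_*(g)-\eta$, set $D^i_g:=D^i_h$.
Otherwise \emph{switch}: choose $D^i_g$ with $D^i_g(g)\geq c^i_*(g)-\eta/2$.
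Put $X^i(g):=D^i_g(g)$.
Then $X^i(g)\geq d^i(g)$, and at a switch $X^i(g)\geq d^i(g)+\eta/2$.

Let $\pi$ play at each $h$ a Nash equilibrium $x(h)$ of $Qd(h,\cdot)$.
By Step~1 it is supported on $B(h)$.
Hence, by (C.1),
\[ Qd^i(h,x(h))=\max_bQd^i(h,b,x^{-i}(h))\geq\max_bQD^i_h(h,b,x^{-i}(h))\geq X^i(h). \]
So under $\pi$ the process $X^i$ is a submartingale with values in $[0,1]$, and the expected number of switches is at most $2/\eta$.
Almost surely $X^i$ converges and the certificate is eventually constant.
By (C.2), $\lim X^i\leq f^i$ almost surely.
Therefore $\E_\pi[f^i\mid g]\geq X^i(g)$ at every history $g$ that $\pi$ reaches.

In particular, the payoff of $\pi$ is at least $c_*(h_0)-\eta$.
Moreover, given a recommendation $a^i$ at $h$, the payoff of player $i$ is at least
\[ Qd^i(h,a^i,x^{-i}(h))\geq Qd^i(h,b^i,x^{-i}(h))\geq Qc^i_*(h,b^i,x^{-i}(h))-\eta \]
for every $b^i$.
Thus $\pi$ is $c_*$-obedient.

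\step{3}{Condition (A.2).}
Since $c_*\geq c$ for every $c\in\calK$, we have $B_{c_*}\subseteq B$.
Hence $c_*$ is secure against $B_{c_*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borellevels}]
Let $\calK$ be a nonempty chain of admissible functions.
Each of its elements is secure against $\bigcap_{c\in\calK}B_c$, and hence so is $\sup\calK$.
By Lemma~\ref{lem:extension}, $\sup\calK$ is admissible.
By Zorn's lemma there is a maximal admissible function $c$.

Suppose that $v^i_{B_c}(h)>c^i(h)$ for some $i$ and $h$.
By Theorem~\ref{thm:martin} there is an $(i,B_c)$-certificate $D$ such that $M:=\sup_H(D-c^i)>0$.
Put $r:=\max\{M-\eta,0\}$.
The certificate $D':=\max\{D-r,0\}$ is everywhere at most $c^i+\eta$, and it exceeds $c^i$ at some history.
Let $c_*$ be obtained from $c$ by replacing $c^i$ with $\max\{c^i,D'\}$.
Then $c_*$ is secure against $B_c$.
By Lemma~\ref{lem:extension} with $\calK=\{c\}$ it is admissible, which contradicts the maximality of $c$.
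\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
Let $c$ be given by Theorem~\ref{thm:borellevels}, and put $B:=B_c$.
For every player $i$ and every action in $B^i(h)$, choose a $c$-obedient plan that starts at $h$ and recommends this action at $h$ with positive probability.
Let $\pi_h$ be the uniform mixture of these finitely many plans.
It is $c$-obedient, and so are its continuations.
Hence (T.1) holds.

Let $\tau^i_g$ and $\rho^i_g$ be the strategies given by Theorem~\ref{thm:subgame}.
Then (T.2) holds with $2\eta$.
Moreover, $p^i_N(g)\leq v^i_B(g)+\eta\leq c^i(g)+\eta$, so $c$-obedience implies (T.3) with $5\eta$.
We have obtained a $5\eta$-threat system for every $\eta>0$, and Theorem~\ref{thm:device} applies.
\end{proof}

\section{Discussion and Open Problems}
\label{sec:discussion}

We have shown that the correlated equilibria of stochastic games do not need non-credible threats.
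For the uniform criterion, the cut-off of the modified game served to extract two conclusions from the single inequality~(\ref{eq:dichotomy}): the threat levels do not decrease in expectation, and where they stay constant the stage payoffs are high enough.
This required no assumption on the transitions.

Our construction relies on the privacy of past signals.
A punishment lasts forever, and the punishers carry it out because they attribute each of their instructions to a rare draw on the equilibrium path.
We do not prove the existence of a subgame-perfect $\ep$-equilibrium, either without a device or with a device whose signals become public after each stage.
Such a result would seem to require a plan that gives the deviator his threat level and is also acceptable to the others, whereas our plans give every player at least his level, up to a small error.
It would be interesting to know whether, for the average evaluation, a device with revealed signals suffices in every stochastic game.

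We also do not know whether the device in Theorem~\ref{thm:uniform} can be replaced by one that sends a single private signal before the play begins, as in Solan and Vohra (2002) and Heller (2012).

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bewley, T. and Kohlberg, E. (1976). The asymptotic theory of stochastic games. \emph{Math. Oper. Res.} 1, 197--208.
\item Fink, A.M. (1964). Equilibrium in a stochastic $n$-person game. \emph{J. Sci. Hiroshima Univ.} 28, 89--93.
\item Flesch, J., Herings, P.J.J., Maes, J., and Predtetchinski, A. (2021). Subgame maxmin strategies in zero-sum stochastic games with tolerance levels. \emph{Dyn. Games Appl.} 11, 704--737.
\item Flesch, J., Kuipers, J., Mashiah-Yaakovi, A., Schoenmakers, G., Solan, E., and Vrieze, K. (2010). Perfect-information games with lower-semicontinuous payoffs. \emph{Math. Oper. Res.} 35, 742--755.
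\item Flesch, J., Kuipers, J., Mashiah-Yaakovi, A., Schoenmakers, G., Shmaya, E., Solan, E., and Vrieze, K. (2014). Non-existence of subgame-perfect $\ep$-equilibrium in perfect information games with infinite horizon. \emph{Int. J. Game Theory} 43, 945--951.
\item Flesch, J. and Solan, E. (2022). Stochastic games with general payoff functions. arXiv:2208.12096.
\item Heller, Y. (2012). Sequential correlated equilibria in stopping games. \emph{Oper. Res.} 60, 209--224.
\item Kreps, D.M. and Wilson, R. (1982). Sequential equilibria. \emph{Econometrica} 50, 863--894.
\item Kuipers, J., Flesch, J., Schoenmakers, G., and Vrieze, K. (2021). Subgame perfection in recursive perfect information games. \emph{Econ. Theory} 71, 603--662.
\item \emph{Lim-Average Equilibrium in Stochastic Games} (2026). Preprint, arXiv:2612.15000.
\item Maitra, A. and Sudderth, W. (1998). Finitely additive stochastic games with Borel measurable payoffs. \emph{Int. J. Game Theory} 27, 257--267.
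\item Martin, D.A. (1998). The determinacy of Blackwell games. \emph{J. Symbolic Logic} 63, 1565--1581.
\item Mashiah-Yaakovi, A. (2015). Correlated equilibria in stochastic games with Borel measurable payoffs. \emph{Dyn. Games Appl.} 5, 120--135.
\item Mertens, J.-F. and Neyman, A. (1981). Stochastic games. \emph{Int. J. Game Theory} 10, 53--66.
\item Myerson, R.B. (1986). Multistage games with communication. \emph{Econometrica} 54, 323--358.
\item Neyman, A. (2026). Robust optimization in stochastic games. arXiv:2611.01151.
\item Shapley, L.S. (1953). Stochastic games. \emph{Proc. Natl. Acad. Sci. USA} 39, 1095--1100.
\item Simon, R.S., Solan, E., and Tomkowicz, G. (2026). Multiplayer stopping games with a conditionally atomless filtration. arXiv:2611.07184.
\item Solan, E. (1999). Three-player absorbing games. \emph{Math. Oper. Res.} 24, 669--698.
\item Solan, E. (2017). The modified stochastic games. arXiv:1703.04026.
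\item Solan, E. and Vieille, N. (2002). Correlated equilibrium in stochastic games. \emph{Games Econ. Behav.} 38, 362--399.
\item Solan, E. and Vohra, R. (2002). Correlated equilibrium payoffs and public signalling in absorbing games. \emph{Int. J. Game Theory} 31, 91--121.
\item Sugaya, T. and Wolitzky, A. (2017). Bounding equilibrium payoffs in repeated games with private monitoring. \emph{Theor. Econ.} 12, 691--729.
\item Sugaya, T. and Wolitzky, A. (2021). The revelation principle in multistage games. \emph{Rev. Econ. Stud.} 88, 1503--1540.
\item Takahashi, M. (1964). Equilibrium points of stochastic non-cooperative $n$-person games. \emph{J. Sci. Hiroshima Univ.} 28, 95--99.
\item Vieille, N. (2000a,b). Two-player stochastic games I: A reduction; II: The case of recursive games. \emph{Israel J. Math.} 119, 55--91 and 93--126.
\item Vrieze, O.J. and Thuijsman, F. (1989). On equilibria in repeated games with absorbing states. \emph{Int. J. Game Theory} 18, 293--310.
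\end{list}}

\end{document}
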